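\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}{\mathcal L}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp range and rates for generalized SQG]
{On the sharp range and the sharp rates of convergence to the heat kernel for the 2D generalized quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
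We study the active scalar equation with dissipation $|\nabla|^\al$, $1<\al\le 2$, and velocity law of order $-\be$, $0\le\be<2$. We show that all solutions with bounded integrable data converge to a multiple of the fractional heat kernel if and only if $\al+\be\le 3$. In this range, including the critical line and for data of any size and sign, we obtain the optimal rates in all $L^p$ norms. For data of one sign with finite second moment, we prove convergence with the optimal rate for all $\al$ and $\be$.
\end{abstract}

\maketitle

\section{Introduction}
The generalized quasi-geostrophic equation with fractional dissipation is
\begin{equation}\label{qq}
\begin{cases}
\p_t z+u\cdot\nabla z+|\nabla|^\al z=0,\qquad x\in\rtwo,\ t>0,\\
u=\nabla^\perp|\nabla|^{-1-\be}z,\qquad z(0)=z_0 .
\end{cases}
\end{equation}
Throughout, $1<\al\le 2$ and $0\le\be<2$. The case $\be=0$ is the surface quasi-geostrophic (SQG) equation, and $\be=1$ is the vorticity form of the fractional Navier--Stokes equation. The velocity is
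$$
u=K*z,\qquad K(x)=c_\be\, x^\perp|x|^{\be-3},\qquad c_\be\neq0,
$$
with a principal value if $\be=0$.

Let $G_t$ be the kernel of $e^{-t|\nabla|^\al}$, and let $G=G_1$. The nonlinearity vanishes on radial functions, so $MG_{1+t}$ solves \eqref{qq} for every real $M$. We ask when this solution, with $M=\int z_0$, attracts $z(t)$, and how fast. The relative error is
$$
\ce_p(t)=(1+t)^{\f2\al(1-\f1p)}\,\|z(t)-MG_{1+t}\|_{L^p},\qquad M=\int_{\rtwo}z_0\,dx .
$$

\subsection{Previous results}
For the Navier--Stokes equation, $(\al,\be)=(2,1)$, Gallay and Wayne \cite{GW} proved that the Oseen vortex attracts all solutions with integrable vorticity, and obtained rates in weighted $L^2$ spaces. Their proof uses an entropy and a spectral analysis that are tied to the Gaussian. Gallagher, Gallay and Lions \cite{GGL} reproved by symmetrization that the Oseen vortex is the only solution starting from a Dirac mass. The corresponding uniqueness question for generalized SQG equations was raised in \cite{AB}.

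The closest work to ours is that of Stefanov and Hadadifard \cite{SH}. Let $L^2(2)=L^2(\jb{x}^4dx)$, where $\jb x=(1+|x|^2)^{1/2}$. Their Theorem 1 states that for $1<\al<2$, $\al+\be\le3$ and $z_0\in L^2(2)\cap L^\infty$,
\begin{equation}\label{old}
\ce_p(t)=O\big(t^{-\f1\al+\eps}\big)\quad\text{for every }\eps>0 .
\end{equation}
Here $1\le p\le2$, or $1\le p<\infty$ if $\be>1$. The proof in the arXiv version closes with a Gronwall lemma that requires $3-\al-\be>0$. It therefore does not cover large data on the line $\al+\be=3$, and we do not rely on it.

For SQG, decay estimates were obtained in \cite{CW}, and pointwise and far field asymptotics in \cite{JS,YS}. For $\be=1$ and $1<\al<2$, Huang, Li and Zhang \cite{HLZ} recently constructed invariant manifolds and asymptotic expansions for small solutions. The results of \cite{CW,JS,YS,HLZ} concern the region $\al+\be<3$. We know of no proof of convergence for large data with $\al+\be\ge3$, apart from the Navier--Stokes case.

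\subsection{The scaled variables}
As in \cite{GW,SH}, but with a normalization that preserves the mass, set
$$
\xi=\f{x}{(1+t)^{1/\al}},\qquad \tau=\ln(1+t),\qquad z(t,x)=(1+t)^{-\f2\al}Z(\tau,\xi).
$$
Write $U_f=K*f$ and $U=U_Z$. Then \eqref{qq} becomes
\begin{equation}\label{Z}
Z_\tau=\cl Z-e^{-\ka\tau}\,U\cdot\nabla Z,\qquad
\cl Z=-|\nabla|^\al Z+\f1\al\nabla\cdot(\xi Z),\qquad \ka=\f{3-\al-\be}{\al}.
\end{equation}
We have $\cl G=0$, $U_G\cdot\nabla G=0$, and $\ce_p(t)=\|Z(\tau)-MG\|_{L^p}$. The coefficient of the nonlinearity decays if $\al+\be<3$ and grows if $\al+\be>3$. On the \emph{critical line} $\al+\be=3$ the equation is autonomous and has no small parameter.

\subsection{Main results}
Data in $L^1\cap L^\infty$ generate unique global solutions, see Proposition \ref{wp}.

\begin{theorem}[Sharp decay estimates]\label{t1}
Let $\al+\be\le3$ and $z_0\in L^1\cap L^\infty$. Then $\ce_p(t)\to0$ as $t\to\infty$, for all $1\le p\le\infty$. If also $|x|^\si z_0\in L^1$ for some $\si\in(0,1]$, there is $C=C(\al,\be,z_0)$ such that for all $t\ge0$ and $1\le p\le\infty$,
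\begin{equation}\label{main}
\ce_p(t)\le C\int_{\rtwo}\min\Big\{1,\f{\jb x}{(1+t)^{1/\al}}\Big\}|z_0(x)|\,dx
\le \f{C}{(1+t)^{\si/\al}}\int_{\rtwo}\jb x^\si|z_0|\,dx .
\end{equation}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item A finite first moment gives $\ce_p=O(t^{-1/\al})$. For $z_0\in L^2(2)\cap L^\infty$, the Cauchy--Schwarz inequality in \eqref{main} gives $\ce_p=O(t^{-1/\al}\sqrt{\ln t})$. This improves \eqref{old} and extends it to all $p\le\infty$.
\item The exponent $\si/\al$ is optimal. If $z_0$ is radial about some point, then $z=G_t*z_0$, so that $\ce_1(t)\ge e^{-1}|\hat z_0(k)-Me^{-1/t}|$ at $k=t^{-1/\al}e_1$. This is at least $ct^{-1/\al}$ for a bump centered at $e_1$. It is at least $ct^{-\si'/\al}$ for $z_0=\jb x^{-2-\si'}$ with $\si<\si'<1$.
\item For $\al+\be<3$ the proof is a short perturbation argument, and \eqref{main} needs no moment. The substance of the theorem is the critical line. There the constant $C$ comes from a compactness argument and is not explicit.
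\end{itemize}

The range of Theorem \ref{t1} cannot be enlarged.

\begin{theorem}[Failure above the critical line]\label{t2}
Let $\al+\be>3$ and $0\le\si<\f{\al+\be-3}{2}$. There is $z_0$ with $0\le z_0\le1$, $\int z_0=1$ and $|x|^\si z_0\in L^1$, such that
$$
\limsup_{t\to\infty}\|z(t)-G_{1+t}\|_{L^1}=2 .
$$
In fact, this holds for a residual subset of these data, in the metric of $L^1(\jb x^\si dx)$.
\end{theorem}

For localized solutions of one sign, on the other hand, the nonlinearity has no effect on the rate, however strong it is.

\begin{theorem}[Solutions of one sign]\label{t3}
Let $1<\al\le2$ and $0\le\be<2$ be arbitrary.
\begin{enumerate}
\item If $0\le z_0\in L^1\cap L^\infty$ and $|x|^2z_0\in L^1$, then for $t>0$ and $1\le p\le2$,
$$
\|z(t)-MG_t\|_{L^p}\le C_\al\Big(M\int_{\rtwo}|x|^2z_0\,dx\Big)^{\f12}\,t^{-\f3\al+\f2{\al p}},
$$
where $C_\al$ depends only on $\al$.
\item Let $z\ge0$ have mass $M$ and solve \eqref{qq} on $[s,\infty)$ with $z(s)\in L^1\cap L^\infty$, for every $s>0$. If $\int|x|z(t)\,dx\to0$ as $t\to0$, then $z(t)=MG_t$.
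\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The rate in (1) is optimal, by the off-center bump above. Part (2) answers the question of \cite{AB} within the stated class of nonnegative solutions.
\item Theorem \ref{t2} relies on slowly decaying tails. We do not decide whether convergence can fail for $\al+\be>3$ and sign-changing data in $L^2(2)$, or with compact support. We also do not treat the Boussinesq system, which is the second subject of \cite{SH}.
\end{itemize}

The idea of combining symmetrization with the second moment is from \cite{GGL}. For $\al<2$ the second moment of a nonnegative solution is infinite at positive times, but we show that a renormalized version is conserved. We then make the argument quantitative, in the spirit of the inequalities used for the Euler equation in \cite{MP1,CL}. Differentiating the resulting \emph{nonlinear} estimate at $MG$ gives the sharp decay of the \emph{linearized} semigroup. This replaces the Gaussian spectral theory of \cite{GW}.

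Section \ref{s2} collects preliminary estimates. Section \ref{s3} contains the rearrangement argument and the proof of Theorem \ref{t3}. In Section \ref{s4} we study the linearized semigroup on the critical line. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Function spaces and the function $G$}
We write $\|\cdot\|_p$ for the $L^p$ norm, $B_r$ for the ball of radius $r$ about the origin, and
$$
E=L^1\cap L^\infty,\qquad X^m=L^1(\jb\xi^m d\xi).
$$
Fix a finite $q>\max\{\f2{\al-1},\f2{2-\be}\}$, and put $\mu=\f1\al(1+\f2q)<1$. We have $\|U_f\|_q\le C\|f\|_E$. For $\be=0$ this is the Calder\'on--Zygmund theorem, and for $\be>0$ it holds because $K\in L^1+L^q$. Hence
\begin{equation}\label{bil}
\|U_f\,g\|_{L^1\cap L^q}\le C\|f\|_E\|g\|_E .
\end{equation}
If $\be>0$, splitting the kernel at the optimal radius also gives
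\begin{equation}\label{Uinf}
\big\||K|*|f|\big\|_\infty\le C\|f\|_1^{\be/2}\|f\|_\infty^{1-\be/2}.
\end{equation}

By subordination, $G$ is a mixture of centered Gaussians. Thus it is positive and radial, with $\p_rG<0$ for $r>0$. We also use the classical bounds $|\nabla^jG(\xi)|\le C_j\jb\xi^{-2-\al}$. In particular, $G$ and its derivatives belong to $X^m$ for $m<\al$.

\subsection{The semigroup $e^{\tau\cl}$}
With $a=a(\tau)=1-e^{-\tau}$, the change of variables gives
\begin{equation}\label{semi}
e^{\tau\cl}f(\xi)=\int_{\rtwo}G_{a}(\xi-e^{-\tau/\al}\eta)f(\eta)\,d\eta,\qquad
e^{\tau\cl}\nabla=e^{-\tau/\al}\,\nabla e^{\tau\cl}.
\end{equation}

\begin{lemma}\label{lsemi}
Let $0\le m<\al$ and $0<\de<\al-1$.
\begin{enumerate}
\item The semigroup $e^{\tau\cl}$ is bounded on $X^m$ and on $E$. For $g=e^{\tau\cl}\nabla\cdot F$,
\begin{gather}
\|g\|_{X^m}\le C\f{e^{-\tau/\al}}{a^{1/\al}}\|F\|_{X^m},\qquad
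\|g\|_E\le C\f{e^{-\tau/\al}}{a^{\mu}}\|F\|_{L^1\cap L^q},\label{div}\\
\|g(\cdot+y)-g\|_1\le C|y|^\de a^{-\f{1+\de}\al}\|F\|_1.\label{trans}
\end{gather}
\item If $\int f=0$ and $\tau\ge1$, then $\|e^{\tau\cl}f\|_E\le C\int\min\{1,|\eta|e^{-\tau/\al}\}|f(\eta)|\,d\eta$.
\item If $m>1$, the essential spectral radius of $e^{\cl}$ on $X^m$ is at most $e^{-m/\al}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{semi} and the scaling of $G_a$. For the $L^\infty$ bounds, use Young's inequality with $f\in L^\infty$, $F\in L^q$ when $\tau\le1$, and with $f,F\in L^1$ when $\tau\ge1$.

For $\f12\le a\le1$ we have
$$
\|G_a(\cdot-y)-G_a\|_E\le C\min\{1,|y|\},
$$
which gives (2). If $m>1$, we also have
$$
\|G_a(\cdot-y)-G_a+y\cdot\nabla G_a\|_{X^m}\le C|y|^m .
$$
This is Taylor's formula for $|y|\le1$ and the triangle inequality for $|y|\ge1$. So $e^{n\cl}$ lies within $Ce^{-mn/\al}$ of an operator of rank at most three, and (3) follows.
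\end{proof}

\subsection{Well-posedness}
Together with \eqref{qq} we use the linear equation
\begin{equation}\label{lin}
\p_tf+u\cdot\nabla f+|\nabla|^\al f=0,
\end{equation}
where $u$ is the velocity of a given solution $z$. The following facts are standard.

\begin{proposition}\label{wp}
For $z_0,f(0)\in E$, the equations \eqref{qq} and \eqref{lin} have unique global mild solutions in $C([0,\infty);L^1)\cap L^\infty(0,\infty;E)$. For $t>0$ they are smooth, with all derivatives in $E$.

The flow of \eqref{lin} preserves the integral and does not increase any $L^p$ norm. If $0\le f(0)\not\equiv0$, then $f>0$ for $t>0$. If $\be>0$, the map $z_0\mapsto z(t)$ is continuous in $L^1$ on bounded subsets of $E$.
\end{proposition}

\begin{proof}
Local existence and uniqueness follow by contraction from \eqref{bil} and
$$
\|\nabla G_t*F\|_E\le Ct^{-\mu}\|F\|_{L^1\cap L^q},\qquad t\le1.
$$
Smoothness follows by the usual bootstrap, each step of which gains a fixed fraction of a derivative. The inequality $\int|f|^{p-2}f\,|\nabla|^\al f\ge0$ of \cite{CC} gives the monotonicity of the $L^p$ norms, and hence global existence.

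Conservation of the integral and monotonicity of the $L^1$ norm show that $f(0)\ge0$ implies $f\ge0$. If $\al<2$, at a zero $(t,x)$ of such an $f$ with $t>0$ the equation gives $|\nabla|^\al f(t,x)=0$, which forces $f(t)\equiv0$. If $\al=2$, use the classical strong maximum principle.

The last claim follows from Duhamel's formula, Gronwall's inequality and the bound $\|U_wz\|_1+\|U_zw\|_1\le C\|w\|_1\|z\|_E$, which is a consequence of \eqref{Uinf}.
\end{proof}

Since $K$ is odd, for smooth $\phi$ with bounded derivatives we have
\begin{equation}\label{weak}
\f{d}{dt}\int\phi z=-\int z\,|\nabla|^\al\phi+\f12\iint k_\phi(x,y)z(x)z(y)\,dx\,dy,
\end{equation}
where
$$
k_\phi(x,y)=K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)).
$$
Note that $k_\phi=0$ for $\phi=|x|^2$.

If $z\ge0$ and $|x|z_0\in L^1$, then $\int|x|z(t)\,dx$ is locally bounded in time. Indeed, test the equation with $\phi=R\arctan(\jb x/R)$. Because $\al>1$, both $\nabla\phi$ and $|\nabla|^\al\phi$ are bounded uniformly in $R\ge1$, and $\|uz\|_1$ is bounded by \eqref{bil}. Now let $R\to\infty$.

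\subsection{A Gronwall lemma}
The next lemma is proved in the Appendix.

\begin{lemma}\label{gro}
Let $0\le\mu'<1$ and $0<\theta\le1$. Let $b\ge0$ be bounded on $[0,\infty)$ and tend to $0$. If $\theta=1$, assume that $b$ decays exponentially. Suppose that $y\ge0$ is locally bounded on $[s,\infty)$, that $e^{\theta\tau/\al}g(\tau)$ is nondecreasing, and that
$$
y(\tau)\le g(\tau)+\int_s^\tau\f{e^{-(\tau-r)/\al}}{a(\tau-r)^{\mu'}}\,b(r)y(r)\,dr .
$$
Then $y\le Cg$, with $C$ independent of $s\ge0$, $y$ and $g$.
\end{lemma}

\section{Rearrangements and solutions of one sign}\label{s3}

\subsection{The comparison principle}
Let $f^*$ denote the symmetric decreasing rearrangement of $f\ge0$, and $A^*$ the centered ball with $|A^*|=|A|$. From \cite[Chapter 3]{LL} we use the contraction property $\|f^*-g^*\|_1\le\|f-g\|_1$ and Riesz's inequality $\int f\,(g*h)\le\int f^*(g^**h^*)$.

For $f,h\ge0$ we write $f\prec h$ if $h$ is radial and nonincreasing, and
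$$
\int_Af\le\int_{A^*}h\qquad\text{whenever }|A|<\infty .
$$
This implies $\|f\|_\infty\le\|h\|_\infty$. The following lemma and its proof are the fractional version of \cite[Section 4]{GGL}, which builds on \cite{ALT}.

\begin{lemma}\label{comp}
If $f\ge0$ solves \eqref{lin}, then $f(t)\prec G_{t-s}*f(s)^*$ for $0\le s<t$.
\end{lemma}

\begin{proof}
The relation $f\prec h$ is preserved if $f$ is composed with a measure preserving diffeomorphism. It is also preserved if both functions are convolved with $G_\de$, since
$$
\int_AG_\de*f\le\int f^*\,(G_\de*1_{A^*})\le\int h\,(G_\de*1_{A^*})=\int_{A^*}G_\de*h .
$$
The first step is Riesz's inequality. The second uses the layer cake decomposition of the radial nonincreasing function $G_\de*1_{A^*}$.

Let $s>0$. Divide $[s,t]$ into intervals of length $\de$. On each of them, first transport by $u$ and then convolve with $G_\de$. The resulting approximation $f_\de$ of $f(t)$ satisfies $f_\de\prec G_{t-s}*f(s)^*$. Both operations are contractions in $L^2$, and the error in one step is $O(\de^2)$ in $L^2$, because $f$ and $u$ are smooth on $[s,t]$. So $f_\de\to f(t)$ in $L^2$, and the claim follows. For $s=0$, use the continuity of the rearrangement in $L^1$.
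\end{proof}

Applying the lemma to the positive and negative parts of $f(s)$, we obtain for every solution of \eqref{lin}
\begin{equation}\label{nash}
\|f(t)\|_\infty\le C_\al(t-s)^{-2/\al}\|f(s)\|_1 .
\end{equation}
In particular, $\sup_{\tau\ge0}\|Z(\tau)\|_E\le C\|z_0\|_E$.

\subsection{A renormalized second moment}
For integrable $f\prec h$ with $\int f=\int h$, define
$$
D(f,h)=\int_0^\infty\Big(\int_{|x|^2<v}(h-f)\,dx\Big)dv\in[0,\infty].
$$
The inner integral is nonnegative. If both second moments are finite, then $D=\int|x|^2(f-h)$.

Fix a smooth concave nondecreasing $\Psi$, with $\Psi(v)=v$ on $[0,1]$ and $\Psi$ constant on $[4,\infty)$. Put $\psi_R(x)=R^2\Psi(|x|^2/R^2)$. By Fubini's theorem and monotone convergence, as $R\to\infty$,
\begin{equation}\label{mono}
\int\psi_R\,(f-h)\,dx=\int_0^\infty\Psi'\Big(\f v{R^2}\Big)\int_{|x|^2<v}(h-f)\,dx\,dv\ \longrightarrow\ D(f,h).
\end{equation}

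\begin{lemma}\label{cons}
Let $z\ge0$ solve \eqref{qq} and let $h\ge0$ solve $\p_th+|\nabla|^\al h=0$ for $t>0$, both with mass $M$. Assume that $\int|x|(z+h)\,dx$ is bounded on $(0,t]$. Then
$$
\lim_{R\to\infty}\ \sup_{0<s<t}\Big|\int\psi_R\,(z-h)(t)\,dx-\int\psi_R\,(z-h)(s)\,dx\Big|=0 .
$$
\end{lemma}

\begin{proof}
By \eqref{weak} and the equality of the masses,
$$
\f d{ds}\int\psi_R(z-h)=-\int\big(|\nabla|^\al\psi_R(x)-|\nabla|^\al\psi_R(0)\big)(z-h)\,dx+\f12\iint k_{\psi_R}\,z(x)z(y).
$$
The function $|\nabla|^\al\psi_R=R^{2-\al}(|\nabla|^\al\psi_1)(\cdot/R)$ has Lipschitz constant $CR^{1-\al}$. Since $\al>1$, the first term tends to $0$ uniformly on $(0,t]$.

The kernel $k_{\psi_R}$ vanishes on $B_R\times B_R$. Moreover, uniformly in $R$,
$$
|k_{\psi_R}(x,y)|\le C|x-y|^{\be-1}\le C\big(|x-y|^{-1}+|x|+|y|\big).
$$
By \eqref{nash},
$$
\iint\f{z(x)z(y)}{|x-y|}\,dx\,dy\le CM^{3/2}\|z(s)\|_\infty^{1/2}\le CM^2s^{-1/\al},
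$$
which is integrable at $s=0$. By dominated convergence, the second term tends to $0$ in $L^1(0,t)$.
\end{proof}

Next we show that $D$ controls the distance from $f$ to $h$. For $h=f^*$, the first inequality below is of the type found in \cite{MP1,CL}.

\begin{lemma}\label{stab}
Let $f\prec h$ with $\int f=\int h<\infty$, and let $h$ be $C^2$ with bounded derivatives. Then
$$
\|f-h\|_1^2\le16\pi\|h\|_\infty D(f,h),\qquad \|f-h\|_2^2\le\|\nabla^2h\|_\infty D(f,h).
$$
\end{lemma}

\begin{proof}
Write $h(x)=H(|x|^2)$. Fix $v>0$, and put $\la=H(v)$ and $B=\{|x|^2<v\}$. Taking $A=\{f>\la\}$ in the definition of $\prec$ (or using the equality of the masses if $\la=0$), we get
$$
\int(f-\la)_+\le\int(h-\la)_+=\int_B(h-\la).
$$
Therefore
$$
\int_B(h-f)\ge\int(f-\la)_+-\int_B(f-\la)=\int_{B^c}(f-\la)_++\int_B(\la-f)_+ .
$$
Integration in $v$ gives
\begin{equation}\label{breg}
D\ge\int_{\rtwo}\Big[\int_0^{|x|^2}(f(x)-H(v))_+\,dv+\int_{|x|^2}^\infty(H(v)-f(x))_+\,dv\Big]dx .
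\end{equation}
For any $\de>0$, the second inner integral is at least
$$
\de\big(H(|x|^2+\de)-f\big)_+\ge\de(h-f)_+-\de\big(H(|x|^2)-H(|x|^2+\de)\big).
$$
Now $\int(h-f)_+=\f12\|f-h\|_1$ and $\int\big(H(|x|^2)-H(|x|^2+\de)\big)dx=\pi\int_0^\de H$. Hence
$$
D\ge\f\de2\|f-h\|_1-\pi\de^2\|h\|_\infty .
$$
Optimizing in $\de$ gives the first inequality.

For the second, note that $|H'|\le L:=\f12\|\nabla^2h\|_\infty$. If $f(x)<h(x)$, the second inner integral in \eqref{breg} is at least $(h-f)^2/(2L)$. If $f(x)>h(x)$, then $f(x)\le H(0)$ gives $f(x)-h(x)\le L|x|^2$, so the first inner integral is at least $(f-h)^2/(2L)$.
\end{proof}

\subsection{The stability estimate and the proof of Theorem \ref{t3}}

\begin{proposition}\label{key}
Let $0\le z_0\in E$ with $|x|z_0\in L^1$. For all $t>0$ and $1\le p\le2$,
$$
\|z(t)-G_t*z_0^*\|_p\le C_\al\sqrt{M\,D(z_0,z_0^*)}\ t^{-\f3\al+\f2{\al p}} .
$$
\end{proposition}

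\begin{proof}
Let $h(t)=G_t*z_0^*$. By Lemma \ref{comp}, $z(t)\prec h(t)$. The first moments of $z$ and $h$ are locally bounded, so Lemma \ref{cons} and \eqref{mono} give
$$
D(z(t),h(t))=D(z_0,z_0^*).
$$
Apply Lemma \ref{stab} with $\|h\|_\infty\le C_\al Mt^{-2/\al}$ and $\|\nabla^2h\|_\infty\le C_\al Mt^{-4/\al}$. This proves the cases $p=1$ and $p=2$, and the rest follows by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(1) We have $D(z_0,z_0^*)\le\int|x|^2z_0$. Also
$$
\|G_t*z_0^*-MG_t\|_p\le\|\nabla G_t\|_p\int|x|z_0^*\le C_\al t^{-\f3\al+\f2{\al p}}\Big(M\int|x|^2z_0\Big)^{\f12}.
$$
Now apply Proposition \ref{key}.

(2) For $0<s<t$, Lemma \ref{comp} gives $\int_Az(t)\le\int_{A^*}G_{t-s}*z(s)^*\le M\int_{A^*}G_{t-s}$. Letting $s\to0$, we obtain $z(t)\prec MG_t$. For fixed $R$, we have $\int\psi_R\,(z(s)-MG_s)\to0$ as $s\to0$, because $\psi_R\le CR|x|$. Lemma \ref{cons} and \eqref{mono} then show that $D(z(t),MG_t)=0$. By Lemma \ref{stab}, $z(t)=MG_t$.
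\end{proof}

\section{The linearized semigroup on the critical line}\label{s4}
In this section $\al+\be=3$, so $1\le\be<2$, and $M\ge0$ is fixed. Choose exponents
$$
1<m<m'<\al,\qquad m'\le m+2-\be .
$$
Put $X=X^m$ and $X_0=\{f\in X:\int f=0\}$. The linearization of \eqref{Z} at $MG$ is
$$
f_\tau=\cl f-M\nabla\cdot\cb f,\qquad \cb f=U_Gf+U_fG .
$$
By Fubini's theorem and \eqref{Uinf}, applied to $\jb\xi^{m'}G$ and $\jb\xi^{m'}|\nabla G|$,
\begin{equation}\label{UfG}
\|U_fG\|_{X^{m'}}+\|U_f\cdot\nabla G\|_{X^{m'}}\le C\|f\|_1 .
\end{equation}
Moreover $|U_G|\le C\jb\xi^{\be-2}$. Hence $\cb$ is bounded on $L^1$, and from $X$ to $X^{m'}$.

By \eqref{div}, the equation
\begin{equation}\label{T}
T(\tau)f=e^{\tau\cl}f-M\int_0^\tau e^{(\tau-s)\cl}\nabla\cdot\cb T(s)f\,ds
\end{equation}
defines a semigroup on $L^1$ and on $X$, which preserves the integral. In both norms it satisfies $\|T(\tau)\nabla\cdot F\|\le C\tau^{-1/\al}\|F\|$ for $\tau\le1$.

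\begin{proposition}\label{gap}
There is $C=C(\al,m,M)$ such that for $f\in X_0$, $F\in X$ and $\tau>0$,
$$
\|T(\tau)f\|_X\le Ce^{-\tau/\al}\|f\|_X,\qquad
\|T(\tau)\nabla\cdot F\|_X\le C\f{e^{-\tau/\al}}{a(\tau)^{1/\al}}\|F\|_X .
$$
\end{proposition}

We first prove the decay for a dense set of data, with a constant that depends on the data. Let $\mathcal D$ be the space of $f\in C_c^\infty(\rtwo\setminus\{0\})$ with $\int f=0$. It is dense in $X_0$.

\begin{lemma}\label{dense}
For each $f\in\mathcal D$ there is $C_f$ such that $\|T(\tau)f\|_1\le C_fe^{-\tau/\al}$ for $\tau\ge1$.
\end{lemma}

\begin{proof}
For $M=0$ this is Lemma \ref{lsemi}(2). Let $M>0$ and let $f$ be real. For small $\eps>0$, the function $z_0=MG+\eps f$ is positive. Constants in this proof may depend on $f$, but not on $\eps$.

We claim that $D(z_0,z_0^*)\le C\eps^2$. Let $B=\{|x|^2<v\}$, and let $\la$ be the value of $MG$ on $\p B$. Since $\int_B(z_0^*-\la)\le\int(z_0-\la)_+$, we have
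$$
\int_B(z_0^*-z_0)\le\int_{B^c}(z_0-\la)_++\int_B(\la-z_0)_+ .
$$
Both integrands on the right are at most $\eps|f(x)|$. They vanish unless $x\in\operatorname{supp}f$ and $|MG(x)-\la|\le\eps\|f\|_\infty$. Since $\p_rG<0$ away from the origin, this forces $|v-|x|^2|\le C\eps$. Integrating first in $v$ and then in $x$ proves the claim.

Next let $g=z_0^*-MG$. Then $\int g=0$, and $\|g\|_1\le\eps\|f\|_1$ by the contraction property. For all $\la$ below a threshold independent of $\eps$, the sets $\{z_0>\la\}$ and $\{MG>\la\}$ coincide. So $g$ is supported in a fixed ball, and $\|G_t*g\|_1\le C\eps t^{-1/\al}$.

Let $Z^\eps$ solve \eqref{Z} with data $z_0$, and put $W^\eps=Z^\eps-MG$. Since $G_t*z_0^*=MG_{1+t}+G_t*g$, Proposition \ref{key} gives
\begin{equation}\label{Weps}
\|W^\eps(\tau)\|_1\le C\eps e^{-\tau/\al},\qquad \tau\ge1 .
\end{equation}
On bounded time intervals, $\|W^\eps\|_E=O(\eps)$ by \eqref{bil}, \eqref{div} and Gronwall's inequality. Thus, for fixed $\tau$,
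$$
W^\eps(\tau)-\eps T(\tau)f=-\int_0^\tau T(\tau-s)\nabla\cdot(U_{W^\eps}W^\eps)\,ds=O(\eps^2)\quad\text{in }L^1 .
$$
Divide \eqref{Weps} by $\eps$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
By \eqref{T} and \eqref{div}, the image of the unit ball of $X$ under $T(1)-e^{\cl}$ is bounded in $X^{m'}$. By \eqref{trans}, it is equicontinuous under translations in $L^1$. The Kolmogorov--Riesz theorem shows that $T(1)-e^{\cl}$ is compact on $X$. By Lemma \ref{lsemi}(3), the essential spectral radius of $T(1)$ is at most $e^{-m/\al}<e^{-1/\al}$.

We complexify the spaces. Let $\Pi$ be the Riesz projection of $T(1)$ for the part of its spectrum in $\{|\la|\ge e^{-1/\al}\}$. Then $\Pi$ has finite rank, and
$$
\|T(n)(I-\Pi)\|_{X\to X}\le Ce^{-n/\al}.
$$
For $f\in\mathcal D$, Lemma \ref{dense} therefore gives $\|T(n)\Pi f\|_1\le C_fe^{-n/\al}$. The same bound holds in $X$, since the two norms are equivalent on the invariant finite dimensional space $\Pi X$.

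The subspace $\Pi\mathcal D$ is dense in $\Pi X_0$, and so is equal to it. Using a basis of $\Pi X_0$, we obtain $\|T(n)\Pi\|_{X_0\to X}\le Ce^{-n/\al}$. This proves the first estimate. The second follows from the short time bound and $T(1)\nabla\cdot F\in X_0$.
\end{proof}

\section{Global dynamics for $\al+\be\le3$}\label{s5}
We now prove Theorem \ref{t1}. The function $-z$ solves \eqref{qq} with $K$ replaced by $-K$, and the sign of $c_\be$ plays no role. So we may assume $M\ge0$, and also $z_0\neq0$. Constants may now depend on $z_0$. Put $W=Z-MG$ and
$$
\varrho_\theta(\tau)=\int_{\rtwo}\min\{1,\jb\eta e^{-\tau/\al}\}^\theta|z_0(\eta)|\,d\eta,\qquad 0<\theta\le1 .
$$
The function $\varrho_\theta$ decreases to $0$, and $e^{\theta\tau/\al}\varrho_\theta$ is nondecreasing. The estimate \eqref{main} amounts to $\|W(\tau)\|_E\le C\varrho_1(\tau)$.

\subsection{The case $\al+\be<3$}
Since $U_G\cdot\nabla G=0$,
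$$
W(\tau)=e^{\tau\cl}W(0)-\int_0^\tau e^{-\ka s}e^{(\tau-s)\cl}\nabla\cdot(U_WZ+MU_GW)(s)\,ds .
$$
We have $\int W(0)=0$, $G\in X^1$ and $\varrho_1(\tau)\ge e^{-\tau/\al}\|z_0\|_1$. So Lemma \ref{lsemi} gives $\|e^{\tau\cl}W(0)\|_E\le C\varrho_1(\tau)$. By \eqref{bil}, \eqref{div} and the boundedness of $Z$ in $E$,
$$
\|W(\tau)\|_E\le C\varrho_1(\tau)+C\int_0^\tau\f{e^{-(\tau-s)/\al}}{a(\tau-s)^\mu}\,e^{-\ka s}\|W(s)\|_E\,ds .
$$
As $\ka>0$, Lemma \ref{gro} with $\theta=1$ finishes the proof in this case.

\subsection{The critical line: a priori estimates}
From now on $\al+\be=3$, and we keep the notation of Section \ref{s4}. By \eqref{Uinf}, $U$ is uniformly bounded. Let $P(\tau,s)$ be the evolution operator of $f_\tau=\cl f-U\cdot\nabla f$, which is \eqref{lin} in the scaled variables. It preserves positivity and is a contraction on $L^1$.

\begin{lemma}\label{apr}
For $f\in X$ and $\tau\ge0$,
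\begin{gather}
\|P(\tau,0)f\|_X\le C\big(\|f\|_1+e^{-m\tau/\al}\|f\|_X\big),\label{mom}\\
\|W(\tau+1)\|_\infty\le C\sup_{\tau\le s\le\tau+1}\|W(s)\|_1 .\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{mom} we may take $0\le f\not\equiv0$. Let $N(\tau)=\int\jb\xi^mP(\tau,0)f$, which is finite by \eqref{div}. Since $m<\al$, the function $|\nabla|^\al\jb\xi^m$ is bounded. Hence
$$
N'\le-\f m\al N+C\int\jb\xi^{m-1}P(\tau,0)f\le-\f m\al N+CN^{1-\f1m}\|f\|_1^{\f1m}.
$$
It follows that $N(\tau)^{1/m}\le e^{-\tau/\al}N(0)^{1/m}+C\|f\|_1^{1/m}$, which is \eqref{mom}.

For \eqref{smooth}, note that $W$ solves
\begin{equation}\label{W}
W_\tau=\cl W-U\cdot\nabla W-MU_W\cdot\nabla G .
\end{equation}
By \eqref{nash} and interpolation, $\|P(\tau,s)\|_{L^r\to L^\infty}\le C(\tau-s)^{-\f2{\al r}}$ for $0<\tau-s\le1$ and $1\le r\le\infty$. Choose $r\in(\f2\al,2)$, so that this singularity is integrable. Since $\be\ge1$, we have $K\in L^r+L^\infty$, and so $\|U_W\cdot\nabla G\|_r\le C\|W\|_1$. Now apply Duhamel's formula to \eqref{W} on $[\tau,\tau+1]$.
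\end{proof}

\subsection{The critical line: convergence}
We follow the scheme of \cite{GW}, with Theorem \ref{t3}(2) in place of the entropy.

Split $z_0$ into its parts inside and outside $B_R$. Apply \eqref{mom} to the first part and the $L^1$ contraction to the second. Letting $R\to\infty$ after $\tau\to\infty$, we find that for every $L>0$,
\begin{equation}\label{tight}
\limsup_{\tau\to\infty}\int\min\{\jb\xi^m,L\}\,|Z(\tau,\xi)|\,d\xi\le C\|z_0\|_1,
\end{equation}
with $C$ independent of $L$. Thus the orbit is tight. By Duhamel's formula on unit intervals and \eqref{trans}, the functions $Z(\tau)$, $\tau\ge1$, are equicontinuous under translations in $L^1$. So the orbit is precompact in $L^1$.

Let $\tau_n\to\infty$. We pass to a subsequence along which $Z(\tau_n-j)$ converges in $L^1$ for each integer $j\ge0$. The equation is autonomous, so by Proposition \ref{wp}, $Z(\tau_n+\tau)\to\bar Z(\tau)$ in $L^1$ for all real $\tau$, where $\bar Z$ solves \eqref{Z}. It has mass $M$, and it is bounded in $E$ and, by \eqref{tight}, in $X$.

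Since $\|Z(\tau)\|_1$ is nonincreasing, $\|\bar Z(\tau)\|_1$ is constant. Suppose that $\bar Z(s)$ took both signs for some $s$. Its positive and negative parts would evolve, under the linear flow with the velocity of $\bar Z$, into strictly positive functions. The $L^1$ norm of their difference would then decrease strictly, a contradiction. As $M\ge0$, we conclude that $\bar Z\ge0$.

Therefore $\bar z(t,x)=t^{-2/\al}\bar Z(\ln t,t^{-1/\al}x)$ is a nonnegative solution of \eqref{qq} for $t>0$, with $\int|x|\bar z(t)\le Ct^{1/\al}$. Theorem \ref{t3}(2) gives $\bar Z=MG$. Hence $\|W(\tau)\|_1\to0$, and $\|W(\tau)\|_E\to0$ by \eqref{smooth}. This is the first assertion of Theorem \ref{t1}.

\subsection{The critical line: the rate}
We regard $U$ as a given coefficient. Let $S(\tau,s)$ be the evolution operator, on $L^1$ and on $X$, of
$$
f_\tau=\cl f-U\cdot\nabla f-MU_f\cdot\nabla G=\cl f-M\nabla\cdot\cb f-\nabla\cdot(U_Wf).
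$$
By \eqref{W}, $W(\tau)=S(\tau,0)W(0)$. We use both forms of this equation.

The second form and Proposition \ref{gap} give, for $f\in X_0$,
$$
\|S(\tau,s)f\|_X\le Ce^{-\f{\tau-s}\al}\|f\|_X+C\int_s^\tau\f{e^{-(\tau-r)/\al}}{a(\tau-r)^{1/\al}}\|U_W(r)\|_\infty\|S(r,s)f\|_X\,dr .
$$
By \eqref{Uinf}, $\|U_W\|_\infty\le C\|W\|_1^{\be/2}\to0$. Lemma \ref{gro} yields
\begin{equation}\label{S}
\|S(\tau,s)f\|_X\le Ce^{-\theta(\tau-s)/\al}\|f\|_X,\qquad f\in X_0 .
\end{equation}
This holds for every $\theta<1$. It holds for $\theta=1$ once we know that $\|W\|_1$ decays exponentially.

The data need not lie in $X$. We claim that \eqref{S} nevertheless implies
\begin{equation}\label{claim}
\|W(\tau)\|_1\le C\varrho_\theta(\tau).
\end{equation}
The first form of the equation gives
$$
S(\tau,0)f=P(\tau,0)f-M\int_0^\tau S(\tau,s)\big[U_{P(s,0)f}\cdot\nabla G\big]ds .
$$
By \eqref{UfG}, the term in brackets lies in $X_0$ and has norm at most $C\|f\|_1$. So \eqref{S} gives
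\begin{equation}\label{SP}
\|S(\tau,0)f-P(\tau,0)f\|_X\le C\|f\|_1\qquad\text{for all }\tau\ge0 .
\end{equation}

For $k\ge0$, let $A_k=\{2^k\le\jb\xi<2^{k+1}\}$ and
$$
n_k=\int_{A_k}|z_0|,\qquad f_k=z_01_{A_k}-G\int_{A_k}z_0,\qquad \tau_k=\al k\ln2 .
$$
Then $W(0)=\sum_kf_k$ in $L^1$. Also $f_k\in X_0$, $\|f_k\|_1\le2n_k$ and $\|f_k\|_X\le C2^{km}n_k$.

By \eqref{SP}, $\|S(\tau,0)f_k\|_1\le Cn_k$ for all $\tau$. By \eqref{SP} and \eqref{mom}, $\|S(\tau_k,0)f_k\|_X\le Cn_k$. Using \eqref{S} from the time $\tau_k$ on, we get
$$
\|S(\tau,0)f_k\|_1\le Cn_k\min\{1,2^ke^{-\tau/\al}\}^\theta .
$$
Summation in $k$ proves \eqref{claim}.

Finally, let $|x|^\si z_0\in L^1$ with $\si>0$. Then $\varrho_{1/2}$ decays exponentially, and by \eqref{claim} so does $\|W\|_1$. Hence \eqref{S} and \eqref{claim} hold with $\theta=1$. Together with \eqref{smooth} and $\varrho_1(\tau)\le e^{1/\al}\varrho_1(\tau+1)$, this gives $\|W(\tau)\|_E\le C\varrho_1(\tau)$. The proof of Theorem \ref{t1} is complete. \qed

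\section{Global dynamics for $\al+\be>3$}\label{s6}
Here $1<\be<2$. The mechanism behind Theorem \ref{t2} is as follows. A small mass $\eps$ at a large distance $d$ moves the main vortex by $2\eps d$, in a time comparable to $d^{3-\be}$. The diffusion length at that time is only of order $d^{(3-\be)/\al}\ll d$. We justify this by a moment argument of the kind used in \cite{MP2}.

\begin{lemma}\label{two}
Let $f,\varphi$ be bounded probability densities supported in $B_R$. Let $d\ge\max\{4R,1\}$, $0<\eps\le\f1{12}$, and
$$
z_0=(1-\eps)f+\eps\varphi(\cdot-de_1),\qquad t_d=\f{\pi}{|c_\be|}\,d^{3-\be}.
$$
Then $\int_{|x|<\eps d}z(t_d,x)\,dx\le C\eps^{-2}d^{3-\al-\be}$, with $C=C(\al,\be,R)$.
\end{lemma}

\begin{proof}
The probability density $\zeta(s,y)=d^2z(d^{3-\be}s,dy)$ solves
$$
\p_s\zeta+U_\zeta\cdot\nabla\zeta+\nu|\nabla|^\al\zeta=0,\qquad \nu=d^{3-\al-\be}\ge d^{-2}.
$$
Let $\Gamma_1=1-\eps$ and $\Gamma_2=\eps$. Consider the point vortex system
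$$
\dot y_1=\Gamma_2K(y_1-y_2),\qquad \dot y_2=\Gamma_1K(y_2-y_1),\qquad y_1(0)=0,\quad y_2(0)=e_1 .
$$
The pair rotates rigidly about $\eps e_1$ with angular velocity $c_\be$. Thus $|y_1-y_2|=1$, and $y_1(s_*)=2\eps e_1$ at $s_*=\pi/|c_\be|$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. Put
$$
\chi_i=\chi(\cdot-y_i(s)),\qquad \Omega_i=y_i(s)+B_{1/4},\qquad
\phi=1-\chi_1-\chi_2+\sum_{i=1}^2\chi_i|y-y_i|^2 .
$$
Define $I=\int\phi\zeta$ and $m_i=\int\chi_i\zeta$. Then $I(0)\le R^2d^{-2}$ and $m_i(0)=\Gamma_i$. Outside $\Omega=\Omega_1\cup\Omega_2$ we have $\phi\ge\f1{16}$, so $\int_{\Omega^c}\zeta\le16I$.

We apply \eqref{weak} to the time dependent test functions $\chi_i$ and $\phi$. Their time derivatives and fractional Laplacians are uniformly bounded. So are $k_{\chi_i}$ and $k_\phi$, because $1<\be<2$. Hence the diffusion contributes $O(\nu)$, and all integrals with a variable in $\Omega^c$ contribute $O(I)$. Since $\p_s\chi_i=0$ on $\Omega$ and $k_{\chi_i}=0$ on $\Omega\times\Omega$, we get
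$$
|m_i'|\le C(I+\nu).
$$
On $\Omega_i$ we have $\p_s\phi=-2(y-y_i)\cdot\dot y_i$, and on $\Omega_i\times\Omega_i$ we have $k_\phi=0$. For $(x,y)\in\Omega_1\times\Omega_2$,
$$
k_\phi(x,y)=2K(y_1-y_2)\cdot\big[(x-y_1)-(y-y_2)\big]+O(\phi(x)+\phi(y)).
$$
With $p_i=\int_{\Omega_i}(y-y_i)\zeta\,dy$, it follows that
$$
I'=2K(y_1-y_2)\cdot\Big[p_1\Big(\int_{\Omega_2}\zeta-\Gamma_2\Big)-p_2\Big(\int_{\Omega_1}\zeta-\Gamma_1\Big)\Big]+O(I+\nu).
$$
Here $|p_i|\le1$ and $|\int_{\Omega_i}\zeta-m_i|\le16I$. So $J=I+\sum_i|m_i-\Gamma_i|$ satisfies $J'\le C(J+\nu)$ almost everywhere, and $I(s_*)\le C\nu$.

At the time $s_*$, the ball $B_\eps$ lies in $\Omega_1$, and $\phi\ge\eps^2$ on it. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The set $\mathcal M=\{z_0\in X^\si:0\le z_0\le1,\ \int z_0=1\}$ is convex and closed in $X^\si$, and so is a complete metric space. By Proposition \ref{wp}, the sets
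$$
\mathcal O_n=\Big\{z_0\in\mathcal M:\ \|z(t)-G_{1+t}\|_1>2-\tfrac1n\ \text{ for some }t>n\Big\}
$$
are open. By Baire's theorem, it suffices to show that they are dense.

Compactly supported functions are dense in $\mathcal M$. Indeed, one can truncate $g\in\mathcal M$ and restore the mass with a small multiple of $(1-g)1_{B_1}$. So let $f\in\mathcal M$ have compact support. Choose $\si<\si'<\f{\al+\be-3}2$, and take $z_0\in\mathcal M$ as in Lemma \ref{two}, with $\varphi=\pi^{-1}1_{B_1}$ and $\eps=d^{-\si'}$. As $d\to\infty$,
$$
\|z_0-f\|_{X^\si}\le C\eps d^\si\to0,\qquad
\int_{|x|<\eps d}z(t_d)\le Cd^{2\si'+3-\al-\be}\to0 .
$$
On the other hand, since $\al\le2$,
$$
\eps d\,t_d^{-1/\al}=c\,d^{\f{\al+\be-3}\al-\si'}\to\infty,
$$
and so $\int_{|x|<\eps d}G_{1+t_d}\to1$. Thus $\|z(t_d)-G_{1+t_d}\|_1\to2$, and $z_0\in\mathcal O_n$ for large $d$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{gro}}
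Put $\tilde y=e^{\theta\tau/\al}y$ and $\tilde g=e^{\theta\tau/\al}g$. Then
$$
\tilde y(\tau)\le\tilde g(\tau)+\int_s^\tau Q(\tau,r)\tilde y(r)\,dr,\qquad
Q(\tau,r)=\f{e^{-(1-\theta)(\tau-r)/\al}}{a(\tau-r)^{\mu'}}\,b(r).
$$
Under either hypothesis on $\theta$ and $b$, the integral $\int_0^\tau Q\,dr$ is bounded in $\tau$. Moreover, there is $\tau_0$ such that $\int_{\tau_0}^\tau Q\,dr\le\f12$ for all $\tau\ge\tau_0$.

If $s<\tau_0$, the usual Gronwall inequality with an integrable singularity gives $\tilde y\le C\tilde g$ on $[s,\tau_0]$, since $\tilde g$ is nondecreasing. For $\tau\ge\max\{s,\tau_0\}$ we then obtain
$$
\sup_{[s,\tau]}\tilde y\le C\tilde g(\tau)+\f12\sup_{[s,\tau]}\tilde y,
$$
and the lemma follows. \qed

\end{document}
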